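\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{On the strong product of well-dominated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is well-dominated if its minimal dominating sets all have the same size.
We determine all pairs of graphs whose strong product is well-dominated. This
answers a question of Rall~\cite{r} and proves a conjecture of Cao, Mou and
Wang~\cite{cmw}. More generally, we determine when all minimal transversals of a
product of two hypergraphs have the same size.
\end{abstract}

{\small {\bf Keywords:} well-dominated, strong product, minimal transversal, matroid}\\
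\indent {\small {\bf AMS subject classification:} 05C69, 05C76, 05C65}

\section{Introduction}

A graph is {\it well-dominated} (Finbow, Hartnell and Nowakowski~\cite{fhn}) if each
of its minimal dominating sets is a minimum dominating set. The well-dominated
graphs have been characterized for three of the four standard products: the
lexicographic product by G\"oz\"upek, Hujdurovi\'c and Milani\v{c}~\cite{ghm}, the
direct product by Rall~\cite{r}, and the Cartesian product by Kuenzel and
Rall~\cite{kr}. For the strong product, Rall showed that both factors must be
well-dominated, that this suffices when one factor is complete, and that it does not
suffice in general. He posed the following problem.

\begin{ques}[\cite{r}]\label{ques}
For which well-dominated graphs $G$ and $H$ is $G\boxtimes H$ well-dominated?
\end{ques}

The best partial answer known to us is due to Cao, Mou and Wang~\cite{cmw}. They call
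a graph {\it trivially well-dominated} if its vertex set can be partitioned into closed
neighborhoods that are cliques, and they prove that the strong product of such a graph
with any well-dominated graph is well-dominated. They also proposed a converse.

\begin{conj}[\cite{cmw}]\label{conj}
If $G$ is well-dominated but not trivially well-dominated, then $G\boxtimes H$ fails
to be well-dominated for some well-dominated graph $H$.
\end{conj}

An {\it inflation} of a graph $F$ is obtained as follows. Replace each vertex $v$ by a
clique $Q_v$ containing $v$, join $Q_u$ completely to $Q_v$ whenever $uv\in E(F)$, and
then add any set of edges having both ends outside $V(F)$. Thus the trivially
well-dominated graphs are the inflations of edgeless graphs. A {\it cocktail party
graph} is $K_{2k}$ minus a perfect matching, where $k\ge2$. Our main result answers
Question~\ref{ques} completely.

\begin{thm}\label{thm:main}
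The graph $G\boxtimes H$ is well-dominated if and only if, up to the order of the
factors, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G$ is trivially well-dominated and $H$ is well-dominated.
\item[\rm(ii)] $G$ is an inflation of a graph in which every component is $K_1$ or a
cocktail party graph, and $H$ is an inflation of a graph in which every component is
$K_1$ or $C_5$.
\end{enumerate}
\end{thm}

The smallest product covered by (ii) but not by (i) is $C_4\boxtimes C_5$.
Conjecture~\ref{conj} follows in a strong form: one can always take $H=G$, and one can
always take $H=C_7$ (Corollary~\ref{cor}).

Our starting point is the proof by Hartnell and Rall~\cite{hr} that a well-covered
Cartesian product has a well-covered factor. They examine the graph $G-N[I-\{x\}]$,
where $I$ is a maximum independent set and $x\in I$. It is either a single
{\it isolatable} vertex or a larger clique whose vertices can be exchanged for one
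another. They also assemble maximal independent sets of the product from products of
sets in the factors, and compare their sizes. We apply these two ideas to transversals
of hypergraphs, where they show that one factor must come from a matroid.

Section~\ref{sec:defs} translates the problem into the language of hypergraphs. In
Section~\ref{sec:main} we solve the hypergraph problem (Theorem~\ref{thm:clutters})
and deduce Theorem~\ref{thm:main}.

\section{Definitions}\label{sec:defs}

Graphs are finite and simple. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S-\{x\}$.
A {\it blow-up} of a graph replaces its vertices by nonempty independent sets, called
classes, and its edges by complete bipartite graphs. For basic facts on matroids
see~\cite{ox}.

A {\it clutter} $\cA$ on a finite set $X$ is a nonempty family of nonempty subsets of
$X$, called edges, none of which contains another. A {\it transversal} is a set that
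meets every edge. Its complement contains no edge and is called {\it independent}. The
least size of a transversal is $\tau(\cA)$, and $\cA$ is {\it unmixed} if all minimal
transversals have this size. We use three elementary facts.
\begin{itemize}
\item A transversal $S$ is minimal if and only if each $s\in S$ has a {\it private
edge}, that is, an edge $a$ with $a\cap S=\{s\}$.
\item A vertex $x$ of an edge $a$ belongs to some minimal transversal, namely to any
one contained in $(X-a)+x$.
\item The edges are the minimal sets that meet every minimal transversal.
\end{itemize}
The {\it components} of a clutter are its connected components after the vertices lying
in no edge have been discarded. In a {\it connected} clutter we require every vertex to
lie in an edge.

If $\cA$ and $\cB$ are clutters on $X$ and $Y$, their {\it product} (see~\cite{bs}) is
the clutter $\cA\times\cB=\{a\times b: a\in\cA,\ b\in\cB\}$ on $X\times Y$. A product
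of minimal transversals is a minimal transversal. Hence, if $\cA\times\cB$ is unmixed,
then so are $\cA$ and $\cB$, and every minimal transversal of $\cA\times\cB$ has size
$\tau(\cA)\tau(\cB)$. Also, $\cA\times\cB$ is unmixed if and only if the product of
each component of $\cA$ with each component of $\cB$ is unmixed.

For a transversal $X'$ of $\cA$, the {\it restriction} $\cA|X'$ is the clutter on $X'$
formed by the minimal sets among the sets $a\cap X'$, $a\in\cA$. Its transversals are
those of $\cA$ that lie in $X'$. Likewise, the transversals of $(\cA|X')\times(\cB|Y')$
are those of $\cA\times\cB$ that lie in $X'\times Y'$. So an unmixed product remains
unmixed when its factors are restricted.

Let $\cN(G)$ be the clutter of inclusion-minimal closed neighborhoods of a graph $G$.
Its transversals are the dominating sets of $G$. The {\it strong product}
$G\boxtimes H$ is the graph on $V(G)\times V(H)$ in which $N[(g,h)]=N[g]\times N[h]$.
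Therefore $G\boxtimes H$ is well-dominated if and only if $\cN(G)\times\cN(H)$ is
unmixed.

For vertices of a clutter, write $y\preceq y'$ if every edge containing $y$ contains
$y'$. A {\it chain} is a set in which any two vertices are comparable under $\preceq$.
We call a clutter
\begin{itemize}
\item {\it matroidal} if its minimal transversals are the bases of a matroid, so that
its transversals are the spanning sets and its edges are the cocircuits;
\item {\it nested} if its vertex set can be partitioned into edges that are chains;
\item {\it pentagonal} if its minimal transversals are the edges of a blow-up of $C_5$
on its vertex set. With the classes suitably numbered modulo $5$, the edges of such a
clutter are the five sets $V_{i-1}\cup V_i\cup V_{i+1}$.
\end{itemize}
The nesting condition appears in the work of Morey, Reyes and Villarreal~\cite{mrv} as
a sufficient condition for a clutter to be unmixed.

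Now let $\cA$ be an unmixed clutter on $X$. Let $J=I-x$, where $I$ is a maximal
independent set and $x\in I$, and put
\[W=\{v\in X-J: J+v \text{ is independent}\},\qquad L=X-(J\cup W).\]
We call $W$ a {\it remainder} and $L$ its {\it blocked set}. Note that $x\in W$. If
$\cA$ is the edge set of a graph $G$, then $W$ is the vertex set of the graph
$G-N[I-x]$ used in~\cite{hr}. We say that a remainder is {\it isolatable} if it is
contained in a minimal transversal. In particular, a remainder consisting of one vertex
is isolatable provided that this vertex lies in an edge. Part (b) below extends the
clique lemma of~\cite{hr}.

\begin{lem}\label{lem:remainder}
Let $\cA$ be unmixed, and let $W$ be a remainder with blocked set $L$.
\begin{enumerate}
\item[\rm(a)] For each $w\in W$, the set $L\cup(W-w)$ is a minimal transversal. Hence
$|L|=\tau(\cA)-|W|+1$, and an edge that misses $L$ has at least two vertices in $W$.
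\item[\rm(b)] Every one-element subset of $L$ and every two-element subset of $W$
equals $a\cap(L\cup W)$ for some edge $a$.
\end{enumerate}
Furthermore, if $\cA$ is not matroidal, then it has an isolatable remainder.
\end{lem}

\begin{proof}
The set $J+w$ is independent and has maximum size, which gives (a). If $v\in L$, then
$J+v$ contains an edge, and this edge contains $v$. If $u,w\in W$ are distinct, then
$J+u+w$ is too large to be independent. It contains an edge, which by (a) contains both
$u$ and $w$. This proves (b).

If $\cA$ is not matroidal, then by matroid duality its maximal independent sets violate
the base exchange axiom. So there are maximal independent sets $I,I'$ and a vertex
$x\in I-I'$ such that $I-x+v$ is independent for no $v\in I'-I$. The remainder defined
by $I-x$ misses $I'$, so it lies in the minimal transversal $X-I'$.
\end{proof}

\section{Main Results}\label{sec:main}

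We begin by showing that the two factors of an unmixed product cannot both have an
isolatable remainder.

\begin{thm}\label{thm:isolatable}
If $\cA$ and $\cB$ are unmixed and each has an isolatable remainder, then
$\cA\times\cB$ is not unmixed.
\end{thm}

\begin{proof}
Let $W$ and $W'$ be these remainders, let $L$ and $L'$ be their blocked sets, and let
$S\supseteq W$ and $S'\supseteq W'$ be minimal transversals. Put $p=|S|$, $q=|S'|$,
$k=|W|$ and $\ell=|W'|$. For $s\in S$ and $s'\in S'$ choose private edges $a_s$ and
$b_{s'}$. Fix $w\in W$ and $w'\in W'$. It suffices to find a minimal transversal of
size $pq+1$ or a transversal of size $pq-1$.

\medskip\noindent{\bf Case 1.} {\it Either $k=1$, or for every $u'\in W'-w'$ some edge
$b$ of $\cB$ satisfies $b\cap(L'\cup S')=\{u',w'\}$.}

Let $D$ be the union of the four disjoint sets
\[(S-W)\times(S'-W'),\qquad W\times L',\qquad L\times W',\qquad (W-w)\times(W'-w').\]
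By Lemma~\ref{lem:remainder}(a),
\[|D|=(p-k)(q-\ell)+k(q-\ell+1)+\ell(p-k+1)+(k-1)(\ell-1)=pq+1.\]
Suppose that an edge $a\times b$ misses the first three sets. Then $a$ meets $W$ or $b$
meets $W'$; by symmetry assume the former. Then $b$ misses $L'$, so it has two vertices
in $W'$. Hence $a$ misses $L$, so it has two vertices in $W$. Thus $a\times b$ meets
the fourth set, and $D$ is a transversal.

A vertex $(s,s')$ of the first set has the private edge $a_s\times b_{s'}$. A vertex
$(u,v')$ of the second has the private edge $a_u\times b$, where
$b\cap(L'\cup W')=\{v'\}$; such an edge $b$ exists by Lemma~\ref{lem:remainder}(b). The
third set is symmetric to the second. A vertex $(u,u')$ of the fourth set has the
private edge $a\times b$, where $a\cap(L\cup W)=\{u,w\}$ and
$b\cap(L'\cup S')=\{u',w'\}$. So $D$ is minimal.

\medskip\noindent{\bf Case 2.} {\it There are $u\in W-w$ and $u'\in W'-w'$ such that no
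edge $b$ of $\cB$ satisfies $b\cap(L'\cup S')=\{u',w'\}$.}

Let $R$ be the minimal transversal $L\cup(W-w)$, and let $D$ be the union of the three
disjoint sets
\[(S-w)\times(S'-W'),\qquad \{w\}\times L',\qquad (R\times W')-\{(u,u'),(u,w')\}.\]
Then $|D|=(p-1)(q-\ell)+(q-\ell+1)+p\ell-2=pq-1$. Suppose that an edge $a\times b$
misses $D$. If $b$ misses $W'$, then it meets both $S'-W'$ and $L'$, which is impossible
because $a$ meets $S$. So $b$ meets $W'$. Since $a$ meets $R$, we must have
$a\cap R=\{u\}$ and $b\cap W'\subseteq\{u',w'\}$. By Lemma~\ref{lem:remainder}(a), the
edge $a$ contains $w$ as well as $u$. Consequently $b$ misses both $L'$ and $S'-W'$.
The same lemma now gives $b\cap(L'\cup S')=\{u',w'\}$, a contradiction. So $D$ is a
transversal.
\end{proof}

By Lemma~\ref{lem:remainder}, an unmixed product therefore has a matroidal factor. We
shall later restrict this factor to the edge set of a complete graph $K_n$. With this
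in mind, in Lemmas~\ref{lem:rows}--\ref{lem:pentagon} we assume that
\begin{center}
{\it $\cB$ is a connected clutter on $Y$, $n\ge3$, and $K_n\times\cB$ is unmixed.}
\end{center}
Let $\cT$ be the family of minimal transversals of $\cB$, and let $q$ be their common
size. We describe a set $D\subseteq V(K_n)\times Y$ by its {\it rows}
$D_1,\dots,D_n\subseteq Y$. It is a transversal if and only if the union of any two
rows is a transversal of $\cB$. If it is a minimal transversal, then $|D|=(n-1)q$.

\begin{lem}\label{lem:rows}
\begin{enumerate}
\item[\rm(a)] If $T_1,T_2,T_3\in\cT$, then at most $q$ vertices belong to two or more
of these three sets.
\item[\rm(b)] Suppose that a transversal $Y'$ of $\cB$ has a partition $Q_1,\dots,Q_q$
such that every member of $\cT$ contained in $Y'$ has exactly one vertex in each part.
Then each $Q_i$ is a chain of $\cB|Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
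(a) Let $m$ be the number of such vertices. Put each vertex of $T_1\cap T_2\cap T_3$
into $D_1$ and $D_2$. Put each other vertex $y$ of $T_1\cup T_2\cup T_3$ into one row
$D_i$ with $i\le3$ and $y\notin T_i$. Let $D_j=T_1$ for $j>3$. Then
$T_i\subseteq D_j\cup D_k$ whenever $\{i,j,k\}=\{1,2,3\}$, so $D$ is a transversal. Its
size is $nq-m$, and hence $m\le q$.

(b) Suppose that $y,y'\in Q_1$ are incomparable. Choose edges $b,b'$ of $\cB|Y'$ with
$y\in b-b'$ and $y'\in b'-b$. Let
\[D_1=(Y'-(b\cup b'))+y+y',\qquad D_2=Y'-b,\qquad D_3=Y'-b',\]
and let $D_j=Y'$ for $j>3$. The sets $b-y$, $b'-y'$ and $b\cap b'$ contain no edge of
$\cB|Y'$, so $D$ is a transversal. Let $D^*\subseteq D$ be a minimal transversal. The
edges $\{1,2\}\times b$ and $\{1,3\}\times b'$ force $y,y'\in D^*_1$. Moreover, each
$Q_i$ is missed by at most one row of $D^*$. Hence $|D^*|\ge(n-1)q+1$, a contradiction.
\end{proof}

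For $T,T'\in\cT$, let $d(T,T')=|T-T'|$, and let $[T,T']$ be the family of members of
$\cT$ contained in $T\cup T'$. If $d(T,T')=1$, say $T'=T-u+u'$, we call $T$ and $T'$
{\it adjacent} and $\{u,u'\}$ an {\it exchange pair}. Lemma~\ref{lem:rows}(a) shows that
\begin{equation}\label{eq:pair}
\text{no member of $\cT$ contains an exchange pair.}
\end{equation}
A {\it geodesic} from $T$ to $T'$ is a sequence in $\cT$ that leads from $T$ to $T'$ in
$d(T,T')$ steps, consecutive terms being adjacent. Each step necessarily exchanges a
vertex of $T-T'$ for a vertex of $T'-T$.

\begin{lem}\label{lem:interval}
Any $T,T'\in\cT$ are joined by a geodesic. There is a bijection
$\pi=\pi_{T,T'}\colon T\to T'$, fixing each vertex of $T\cap T'$, with the following
properties.
\begin{enumerate}
\item[\rm(a)] Any two adjacent members of $[T,T']$ differ by a pair $\{t,\pi(t)\}$. In
particular, every geodesic from $T$ to $T'$ exchanges each $t\in T-T'$ for $\pi(t)$.
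\item[\rm(b)] For each $t\in T-T'$, at least one of $T-t+\pi(t)$ and $T'-\pi(t)+t$
belongs to $\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a bijection $\pi\colon T\to T'$ that fixes each vertex of $T\cap T'$ {\it good} if
every member of $[T,T']$ has exactly one vertex in each set $\{t,\pi(t)\}$. For a good
bijection, these sets are chains of $\cB|(T\cup T')$ by Lemma~\ref{lem:rows}(b). So one
of the two sets in (b) is a transversal, and it is minimal because it has size $q$.
Thus every good bijection satisfies (b).

We find a geodesic by induction on $d=d(T,T')$, the case $d\le1$ being trivial. Let
$d\ge2$. If $[T,T']=\{T,T'\}$, then every bijection fixing $T\cap T'$ pointwise is good,
and (b) produces a third member. So $[T,T']$ has a member $U\ne T,T'$.
Lemma~\ref{lem:rows}(a) gives $|U\cup(T\cap T')|\le q$, that is, $T\cap T'\subseteq U$.
Hence $d(T,U)+d(U,T')=d$, and induction applies.

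Let $\pi$ record the exchanges along one geodesic. The $q$ sets $\{t,\pi(t)\}$
partition $T\cup T'$. By~\eqref{eq:pair}, a member of $[T,T']$ has at most one vertex,
and hence exactly one, in each of them. So $\pi$ is good, and (a) and (b) follow.
\end{proof}

For a set $C\subseteq Y$ of size $q-2$, let $\Gamma_C$ be the graph, without isolated
vertices, whose edges are the pairs $uv$ such that $C+u+v\in\cT$.

\begin{lem}\label{lem:twisted}
Either $\cB$ is nested, or some $\Gamma_C$ contains a $5$-cycle.
\end{lem}

\begin{proof}
Call a triple $(R;T,T')$ of members of $\cT$ {\it twisted} if $T$ and $T'$ are adjacent
and the maps $\pi_{T,R}$ and $\pi_{T',R}$ differ at some vertex of $T\cap T'$.

Suppose first that no triple is twisted. Fix $R\in\cT$, and give each $y\in Y$ the
color $\pi_{T,R}(y)$, where $y\in T\in\cT$. The color does not depend on $T$, since a
geodesic between two sets containing $y$ never removes $y$. Every member of $\cT$ has
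exactly one vertex in each color class $Q$. Thus $Q$ is a minimal set meeting all
members of $\cT$, so it is an edge. It is a chain by Lemma~\ref{lem:rows}(b). Hence
$\cB$ is nested.

Now let $(R;T,T')$ be twisted. Write $T'=T-u+u'$, $\pi=\pi_{T,R}$ and
$\pi'=\pi_{T',R}$. If $u'\in R$, then $u\notin R$ by~\eqref{eq:pair}, so some geodesic
from $T$ to $R$ begins with the step to $T'$. Then $\pi$ and $\pi'$ agree on $T\cap T'$,
a contradiction. By symmetry, neither $u$ nor $u'$ is in $R$. So $d(T,R)=d(T',R)$ for
every twisted triple, and we choose the triple so that this common value $d$ is as
small as possible. Let $P=(T\cap T')-R$. Then $|P|=d-1$, and $\pi(z)\ne\pi'(z)$ for some
$z\in P$.

Suppose that $R^*=R-\pi(y)+y$ belongs to $\cT$ for some $y\in P$. Geodesics from $T$
and from $T'$ to $R^*$ extend to geodesics to $R$ by the same final step. It follows
that $(R^*;T,T')$ is twisted, contrary to the choice of $d$. The same argument applies
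to $\pi'$. Lemma~\ref{lem:interval} now gives two conclusions, valid for every twisted
triple that attains the minimum $d$:
\begin{enumerate}
\item[(A)] the only member of $[R,T]$ adjacent to $R$ is $R'=R-\pi(u)+u$;
\item[(B)] for each $y\in P$, both $T-y+\pi(y)$ and $T'-y+\pi'(y)$ belong to $\cT$.
\end{enumerate}

We have $d(R',T)=d-1$ and $d(R',T')=d$, so some geodesic from $R'$ to $T'$ passes
through $T$. Therefore $\pi_{R',T'}$ sends the vertex $\pi(z)\in R\cap R'$ to $z$. The
map $\pi_{R,T'}$, which is the inverse of $\pi'$, does not. Hence $(T';R,R')$ is
twisted, and it too attains the minimum $d$. By (A) applied to this triple, only one
member of $[T',R]$ is adjacent to $T'$. But (B), for the original triple, provides $d-1$
such members. So $d=2$ and $P=\{z\}$. Put $C=T\cap T'\cap R$. Then
$R=C+\pi(z)+\pi'(z)$, and (B) shows that $z,u,\pi(z),\pi'(z),u'$ is a $5$-cycle of
$\Gamma_C$.
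\end{proof}

\begin{lem}\label{lem:pentagon}
If some $\Gamma_C$ contains a $5$-cycle, then $\cB$ is pentagonal and $n=3$.
\end{lem}

\begin{proof}
The graph $\Gamma_C$ has no triangle by~\eqref{eq:pair}. It has no induced $2K_2$,
because two members of $\cT$ at distance $2$ are joined by a geodesic. It is known that
such a graph, if it contains a $5$-cycle $v_0v_1v_2v_3v_4$, is a blow-up of
$C_5$~\cite{cgtt}; we recall the argument. A vertex with exactly one neighbor on the
cycle yields an induced $2K_2$. So does any edge at a vertex with no neighbor on the
cycle. Thus every vertex lies in one of the sets $V_i=N(v_{i-1})\cap N(v_{i+1})$. Each
$V_i\cup V_{i+2}$ is independent. If $x\in V_i$ and $y\in V_{i+1}$ were nonadjacent,
then $xv_{i-1}$ and $yv_{i+2}$ would form an induced $2K_2$.

Let $C'=C-c+c'$, where $c\in C$ and $c'\notin C$, and suppose that $\Gamma_C$ and
$\Gamma_{C'}$ have a common edge. We claim that $\Gamma_{C'}=\Gamma_C$. Choose the
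$5$-cycle so that the common edge is $v_0v_1$. Since $\{c,c'\}$ is an exchange pair,
$c'$ is not a vertex of $\Gamma_C$. Hence
\[C'+v_0+v_1,\qquad C+v_0+v_1,\qquad C+v_1+v_2,\qquad C+v_2+v_3\]
is a geodesic, and it exchanges $v_0$ for $v_2$. As $C+v_0+v_3\notin\cT$,
Lemma~\ref{lem:interval}(b) gives $C'+v_1+v_2\in\cT$. Repeating this around the cycle,
we see that a $5$-cycle of $\Gamma_C$ with one edge in $\Gamma_{C'}$ lies entirely in
$\Gamma_{C'}$. Every edge between $V_i$ and $V_{i+1}$ is on a $5$-cycle with
$v_{i+2}v_{i+3}$, so $\Gamma_C\subseteq\Gamma_{C'}$. Now $\Gamma_{C'}$ contains a
$5$-cycle, and the claim follows by symmetry.

Write $\Gamma=\Gamma_C$, and let $\mathcal C$ be the family of all $C'$ with
$\Gamma_{C'}=\Gamma$. These sets miss $V(\Gamma)$. By the claim, the family
\[\{C'+u+v: C'\in\mathcal C,\ uv\in E(\Gamma)\}\]
is closed under adjacency in $\cT$, so it equals $\cT$. A set meets all its members if
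and only if it meets all members of $\mathcal C$ or all edges of $\Gamma$. Hence every
edge of $\cB$ lies inside or outside $V(\Gamma)$. Since $\cB$ is connected,
$V(\Gamma)=Y$ and $C=\emptyset$. So $\cB$ is pentagonal.

Finally, suppose that $n\ge4$. Take the rows
\[\{v_0,v_2\},\qquad \{v_2,v_4\},\qquad \{v_0,v_3\},\qquad \{v_1\},\]
together with $n-4$ copies of $\{v_3,v_4\}$. The union of any two rows contains an edge
of $\Gamma$. If a vertex is deleted from a row, then what is left either lies in another
of the first three rows, or is $\{v_3\}$ or $\{v_4\}$ and has no neighbor in the fourth
row. As each of the first four rows is independent in $\Gamma$, this transversal is
minimal. Its size is $2n-1>2(n-1)$, a contradiction.
\end{proof}

We can now classify the unmixed products. As noted in Section~\ref{sec:defs}, it is
enough to treat connected factors.

\begin{thm}\label{thm:clutters}
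Let $\cA$ and $\cB$ be connected clutters. Then $\cA\times\cB$ is unmixed if and only
if, up to the order of the factors, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\cA$ has only one edge and $\cB$ is unmixed.
\item[\rm(ii)] $\cA$ is matroidal and $\cB$ is nested.
\item[\rm(iii)] $\cA$ is matroidal with $\tau(\cA)=2$, and $\cB$ is pentagonal.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\cA\times\cB$ is unmixed. Both factors are unmixed, so we may assume that
each has more than one edge. By Lemma~\ref{lem:remainder} and
Theorem~\ref{thm:isolatable} we may assume that $\cA$ is matroidal. Its matroid $M$ is
connected, because $\cA$ is the clutter of its cocircuits. It has rank at least $2$,
because $\cA$ has more than one edge. Any two elements of a connected matroid lie in a
common circuit, so a largest circuit $C$ has size $n\ge3$.

Choose $c\in C$ and a base $S\supseteq C-c$. The bases contained in $S+c$ are the sets
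$(S+c)-c'$ with $c'\in C$. Hence the complete graph on $C$ is a component of
$\cA|(S+c)$, and $K_n\times\cB$ is unmixed. By Lemmas~\ref{lem:twisted}
and~\ref{lem:pentagon}, either $\cB$ is nested, or $\cB$ is pentagonal and $n=3$.

In the latter case, suppose that $M$ has three independent elements $x,y,z$. There are
circuits $\{x,y,y'\}$ and $\{x,z,z'\}$. The span of $\{y,y'\}$ contains neither $z$ nor
$z'$, and the span of $\{z,z'\}$ contains neither $y$ nor $y'$. So $\{y,y',z,z'\}$,
which has rank $3$, is a circuit of size $4$. This contradiction shows that
$\tau(\cA)=2$.

For the converse, let $X$ and $Y$ be the vertex sets. A set $D\subseteq X\times Y$ is a
transversal if and only if, for every $b\in\cB$, the first coordinates of
$D\cap(X\times b)$ form a transversal of $\cA$.

In case (i), a minimal transversal of the product projects bijectively onto a minimal
transversal of $\cB$. This is the argument of~\cite{cmw}.

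In case (ii), let $D$ be a minimal transversal, and let $Q$ be one of the chains that
partition $Y$. List $D\cap(X\times Q)$ as $(x_1,y_1),\dots,(x_r,y_r)$ with
$y_1\succeq\dots\succeq y_r$. Since $Q$ is an edge, $x_1,\dots,x_r$ span the matroid.
If some $x_j$ were in the span of $x_1,\dots,x_{j-1}$, then $(x_j,y_j)$ could be deleted
from $D$, because an edge containing $y_j$ contains $y_1,\dots,y_{j-1}$. So
$r=\tau(\cA)$ for every $Q$, and $|D|$ does not depend on $D$.

In case (iii), let the edges of $\cB$ be the sets $V_{i-1}\cup V_i\cup V_{i+1}$. Color
each vertex $(x,y)$ by the parallel class of $x$, and let $Z_i$ be the set of colors on
$D\cap(X\times V_i)$. Then $D$ is a transversal if and only if
\[|Z_{i-1}\cup Z_i\cup Z_{i+1}|\ge2\qquad\text{for all $i$ modulo $5$}.\]
This implies $3|D|\ge10$, so $|D|\ge4$. It remains to show that every transversal
contains one of size $4$. To {\it keep} a color of $Z_i$ means to keep one vertex of
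that color in $D\cap(X\times V_i)$.

Suppose that some $Z_i$, say $Z_0$, has at least two colors. If $|Z_2\cup Z_3|\ge2$,
keep two colors of $Z_0$ and two of $Z_2\cup Z_3$. If $Z_2=Z_3=\emptyset$, then $Z_1$
and $Z_4$ each have at least two colors, and we keep two of each. Otherwise we may
assume by symmetry that $Z_3\subseteq Z_2=\{c_2\}$. Keep $c_2\in Z_2$ together with
colors $c_1\in Z_1-c_2$, $c_4\in Z_4-c_2$ and $c_0\in Z_0-c_4$. Each time we obtain a
transversal of size $4$.

If every $Z_i$ has at most one color and one of them is empty, keep the color of each
of the others. We are left with $Z_i=\{c_i\}$ for all $i$. We can omit $Z_i$ provided
that $c_{i-2}\ne c_{i-1}$, $c_{i-1}\ne c_{i+1}$ and $c_{i+1}\ne c_{i+2}$. If
consecutive colors always differ, choose $i$ with $c_{i-1}\ne c_{i+1}$; this is possible
because the colors are not all equal. Otherwise, say $c_0=c_1$. Then $c_2$ and $c_4$
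differ from $c_0$, so we can omit $Z_0$ if $c_3\ne c_4$, and $Z_1$ if $c_2\ne c_3$. One
of these inequalities holds.
\end{proof}

We return to graphs. Every vertex of $G$ lies in a maximal independent set, which is a
minimal dominating set. So every vertex lies in an edge of $\cN(G)$, and the vertex sets
of the components of $\cN(G)$ partition $V(G)$. Say that a component with vertex set $X$
is {\it modeled on} a graph $F$ if $X$ has a partition $(Q_v)_{v\in V(F)}$ such that
\[v\in Q_v\qquad\text{and}\qquad
N_G[v]=\bigcup_{u\in N_F[v]}Q_u\subseteq N_G[x]\qquad\text{for all $v\in V(F)$, $x\in Q_v$}.\]
If the components are modeled on $F_1,\dots,F_r$, then $G$ is an inflation of the
disjoint union of these graphs.

\begin{lem}\label{lem:graphs}
Let $\cA$ be a component of $\cN(G)$.
\begin{enumerate}
\item[\rm(a)] If $\cA$ is nested (in particular, if it has only one edge), then it has
only one edge and is modeled on $K_1$.
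\item[\rm(b)] If $\cA$ is matroidal and $\tau(\cA)=2$, then it is modeled on a cocktail
party graph.
\item[\rm(c)] If $\cA$ is pentagonal, then it is modeled on $C_5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the vertex set of $\cA$. Two nonadjacent vertices of $X$ lie in a maximal
independent set of $G$, and hence in a common minimal transversal of $\cA$.

(a) A minimal transversal has at most one vertex in a chain. So each chain $Q$ of the
partition is a clique of $G$. An edge $N[x]$ of $\cA$ with $x\in Q$ then contains the
edge $Q$, and so equals it. Thus the edges are pairwise disjoint. Since $\cA$ is
connected, it has one edge, which is both a closed neighborhood and a clique.

(b) Let $V_1,\dots,V_m$ be the parallel classes. The edges of $\cA$ are the sets
$X-V_j$, and $m\ge3$ because $\cA$ is connected. Choose $z_j$ with $N[z_j]=X-V_j$, and
define $\sigma(j)\ne j$ by $z_j\in V_{\sigma(j)}$. As $z_j\notin N[z_{\sigma(j)}]$, we
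have $z_{\sigma(j)}\notin N[z_j]$, so $z_{\sigma(j)}\in V_j$. Thus $\sigma$ is an
involution without fixed points. Each class contains exactly one $z_j$, and these
vertices induce a cocktail party graph.

Let $x\in V_{\sigma(j)}$. The set $N[x]$ contains an edge $N[z]$ of $\cN(G)$. Since
$x\in N[z]$, this edge is $X-V_i$ for some $i$. But $N[x]$ omits the vertex
$z_{\sigma(j)}$ of $V_j$, so $i=j$ and $N[z_j]\subseteq N[x]$.

(c) Write the edges as $V_{i-1}\cup V_i\cup V_{i+1}=N[z_i]$. No minimal transversal has
two vertices in $V_i\cup V_{i+1}$, so each such set is a clique. Hence
$N[z_j]\subseteq N[x]$ for every $x\in V_j$. Taking $x=z_i$ shows that $z_i\in V_i$, as
required.
\end{proof}

We are ready to prove the theorem stated in the introduction.

\medskip\noindent{\bf Theorem~\ref{thm:main}.} {\it
The graph $G\boxtimes H$ is well-dominated if and only if, up to the order of the
factors, one of the following holds.
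\begin{enumerate}
\item[\rm(i)] $G$ is trivially well-dominated and $H$ is well-dominated.
\item[\rm(ii)] $G$ is an inflation of a graph in which every component is $K_1$ or a
cocktail party graph, and $H$ is an inflation of a graph in which every component is
$K_1$ or $C_5$.
\end{enumerate}}

\begin{proof}
If $G$ is an inflation of $F$, then $\cN(G)$ arises from $\cN(F)$ by substituting $Q_v$
for each vertex $v$. A component $K_1$ of $F$ gives a component of $\cN(G)$ with one
edge, and a component $C_5$ gives a pentagonal one. In a cocktail party graph the
minimal dominating sets are all the pairs of vertices, so it gives a matroidal component
with $\tau=2$. Sufficiency now follows by applying Theorem~\ref{thm:clutters} to each
pair of components.

Conversely, let $G\boxtimes H$ be well-dominated, so that $G$ and $H$ are
well-dominated. Assume that neither is trivially well-dominated. Call a component of
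$\cN(G)$ or $\cN(H)$ {\it large} if it has more than one edge. By
Lemma~\ref{lem:graphs}(a), both clutters have large components, and no large component
is nested. So each pair of large components, one from each clutter, satisfies
Theorem~\ref{thm:clutters}(iii) in some order. A pentagonal clutter is not matroidal,
since a blow-up of $C_5$ is not complete multipartite. Therefore the order is the same
for all pairs, and Lemma~\ref{lem:graphs} yields (ii).
\end{proof}

The cycles $C_4$, $C_5$ and $C_7$ are well-dominated, so the next statement contains
Conjecture~\ref{conj}.

\begin{cor}\label{cor}
For any graph $G$ the following are equivalent:
{\rm(a)} $G$ is trivially well-dominated;
{\rm(b)} $G\boxtimes G$ is well-dominated;
{\rm(c)} $G\boxtimes C_4$ and $G\boxtimes C_5$ are both well-dominated;
{\rm(d)} $G\boxtimes C_7$ is well-dominated.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, (a) implies the other three statements. If (a) fails, then
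$\cN(G)$ has a large component. As in the preceding proof, each of (b) and (c) would
force this component to be both matroidal and pentagonal. Statement (d) fails too,
because $\cN(C_7)$ is a single large component with $\tau=3$.
\end{proof}

We close with two further consequences. First, Theorem~\ref{thm:main} settles strong
products with any number of factors. Trivially well-dominated factors can be removed
without affecting whether the product is well-dominated. If it is well-dominated, then
at most two factors remain, since for any two of them the large components must be
matroidal in one and pentagonal in the other. Second, open neighborhoods multiply in the
direct product of graphs. Applied to the clutters of minimal open neighborhoods,
Theorem~\ref{thm:clutters} therefore determines which direct products of graphs without
isolated vertices are well-totally-dominated, that is, have all their minimal total
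dominating sets of the same size (see~\cite{beg}). There, case (ii) of that theorem gives
additional examples, such as the direct product of $K_n$ and $P_7$ for $n\ge3$.

\begin{thebibliography}{99}

\bibitem{beg}
S.~Bahad{\i}r, T.~Ekim and D.~G\"oz\"upek, Well-totally-dominated graphs.
arXiv:2010.02341 (2020).

\bibitem{bs}
C.~Berge and M.~Simonovits, The coloring numbers of the direct product of two
hypergraphs. In {\it Hypergraph Seminar}, Lecture Notes in Math. {\bf 411}, 21--33 (1974).

\bibitem{cmw}
Y.~Cao, G.~Mou and J.~Wang, On well (edge) dominated and equimatchable strong product
graphs. arXiv:2407.01121 (2024).

\bibitem{cgtt}
F.R.K.~Chung, A.~Gy\'arf\'as, Zs.~Tuza and W.T.~Trotter, The maximum number of edges in
$2K_2$-free graphs of bounded degree. {\it Discrete Math.} {\bf 81}, 129--135 (1990).

\bibitem{fhn}
A.~Finbow, B.~Hartnell and R.~Nowakowski, Well-dominated graphs: a collection of
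well-covered ones. {\it Ars Combin.} {\bf 25A}, 5--10 (1988).

\bibitem{ghm}
D.~G\"oz\"upek, A.~Hujdurovi\'c and M.~Milani\v{c}, Characterizations of minimal
dominating sets and the well-dominated property in lexicographic product graphs.
{\it Discrete Math. Theor. Comput. Sci.} {\bf 19}(1), \#25 (2017).

\bibitem{hr}
B.L.~Hartnell and D.F.~Rall, On the Cartesian product of non well-covered graphs.
{\it Electron. J. Combin.} {\bf 20}(2), P21 (2013).

\bibitem{kr}
K.~Kuenzel and D.F.~Rall, A characterization of well-dominated Cartesian products.
arXiv:2306.04105 (2023).

\bibitem{mrv}
S.~Morey, E.~Reyes and R.H.~Villarreal, Cohen--Macaulay, shellable and unmixed clutters
with a perfect matching of K\"onig type. arXiv:0708.3111 (2007).

\bibitem{ox}
J.~Oxley, {\it Matroid Theory}, second edition. Oxford University Press (2011).

\bibitem{r}
D.F.~Rall, On well-dominated direct, Cartesian and strong product graphs.
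arXiv:2105.09797 (2021).

\end{thebibliography}
\end{document}
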